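# Spin squeezing in a Bose-Einstein condensate beyond the Bogoliubov approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spin squeezing which collisions produce in a condensate of $N$ two-level atoms after a $\pi/2$ pulse. We take $N\to\infty$ at fixed mean-field energy and control the exact multimode evolution up to and beyond the optimal squeezing time. For a sufficiently small non-condensed fraction $f$, we prove that the two-mode optimum $\xi^2=\frac12 3^{2/3}N^{-2/3}$ is reached, including its prefactor. Earlier theories guarantee squeezing of order $\sqrt f$, or find a limit of order $f$ when the two components do not interact. We show that a generic interaction between the components of a uniform gas lowers this limit to order $f^2$. For a lattice gas we calculate the limit exactly as a function of temperature.

## I. INTRODUCTION

A single resonant pulse, followed by free evolution, is enough to entangle the atoms of a condensate [1]. If each internal state has only one spatial mode, the collisions act as the Hamiltonian $\chi J_z^2$ of Kitagawa and Ueda [2]. The squeezing parameter then falls to

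$$
\xi^2_{\rm KU}=\tfrac12\,3^{2/3}N^{-2/3}. \tag{1}
$$

Sørensen [3] included the other modes by Bogoliubov theory, in the limit $N\to\infty$ at fixed mean-field energy. That calculation omits terms of order $\sqrt f$, where $f$ is the non-condensed fraction. It therefore supports only $\xi^2\lesssim\sqrt f$, which is at best $N^{-1/2}$, and it finds no dependence on the temperature $T$.

Sinatra and co-workers went one order further, for components which do not interact with each other ($g_{ab}=0$). In both uniform [4] and trapped [5] gases they found a limit of first order in $f$. For a fixed set of modes their expression is of order $T/N$, so that Eq. (1) fails once $T\gg N^{1/3}$.

Here we work in the limit of Ref. [3] and prove three results for the exact evolution.

1. For a stable, stationary condensate in any trap, $\xi^2\lesssim N^{-2/3}+f$ is reached, up to an arbitrarily small power of $N$ in the second term. Equation (1) holds with its prefactor if at most $N^a$ atoms are outside the condensate, with $a<1/3$.
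2. If there is no resonance between three quasiparticles, $f$ is replaced by $f^2$, and $a<2/3$ suffices. In a uniform gas this is the case for almost all coupling constants.
3. The power $f^2$ is optimal. For a uniform thermal gas on a lattice, with density $\rho$, kinetic energies $E_k$ and almost any couplings $|g_{ab}|<g$, the best squeezing before the phase collapse is

$$
\xi^2_{\min}=[1+o(1)]\left\{\xi^2_{\rm KU}+\frac{T^2}{2N^2}\Big(\frac{g+g_{ab}}{g_{ab}}\Big)^2\sum_{k\ne0}\Big[\frac1{(E_k+\rho g+\rho g_{ab})^2}+\frac1{(E_k+2\rho g)^2}\Big]\right\}. \tag{2}
$$

In this gas Eq. (1) thus holds precisely when $T\ll N^{2/3}$.

### A. The squeezing scheme

All atoms start in the internal state $a$. At $t=0$ a fast pulse transfers them to $|+\rangle$, where $|\pm\rangle=(|a\rangle\pm|b\rangle)/\sqrt2$. With $\hbar=k_B=1$, they then evolve under

$$
H=\sum_i h_i+\frac1N\sum_{i<j}\big[v(x_i,x_j)+w(x_i,x_j)\,\sigma^z_i\sigma^z_j\big]. \tag{3}
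$$

Atoms in the same state interact through $(v+w)/N$, and atoms in different states through $(v-w)/N$. This is the symmetric case $g_{aa}=g_{bb}=g$, for which Ref. [3] evaluates the squeezing.

### B. Spin squeezing

Let $\mathbf J=\frac12\sum_i\boldsymbol\sigma_i$. By symmetry $\langle J_y\rangle=\langle J_z\rangle=0$, and the squeezing parameter [6] is

$$
\xi^2=\frac{N\min_\theta\langle(J_z\cos\theta+J_y\sin\theta)^2\rangle}{\langle J_x\rangle^2}.
$$

Quasiparticles add noise because their energies depend on the imbalance $m=2J_z/N$. For $g_{ab}=0$ the density and spin branches are degenerate, and the dependence is linear. This is the origin of the limit in Refs. [4,5].

A non-zero $g_{ab}$ separates the branches and makes the dependence quadratic. The quasiparticles then only change $\chi$, by a relative amount $\delta=O(f)$. We shall find that the remaining noise is the variance of $\delta$.

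A thermal change of $\chi$ also appears in the study of cat states in Ref. [7]. The separation of a collective rotor from spin waves [8], and squeezing at finite temperature [9], have been studied for lattice magnets by approximate and numerical methods.

### C. Beyond Bogoliubov theory

Number-conserving Bogoliubov theory [10] has an exact formulation [11], and its corrections are known to all orders at fixed times [12]. Recently, an approximation with norm error $O(t/\sqrt N)$ was proved for a uniform one-component gas with few excitations [13].

These estimates do not resolve the squeezing. The optimum occurs at $t\sim N^{1/3}$, when the squeezed variance is $N^{-4/3}$ times the antisqueezed one. We therefore take $\chi J_z^2$ out of the evolution exactly and treat the remainder by a Birkhoff normal form (see, e.g., Ref. [14]).

Section II lists the assumptions, Sec. III sets up the expansion, and Sec. IV solves the equations of motion. The squeezing is calculated in Sec. V.

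## II. ASSUMPTIONS

The atoms move in $\mathbb R^d$, in a periodic box, or on a finite lattice with at least two sites. The operator $h$ and the kernels $v,w$ are real and independent of $N$, and ${\rm Tr}\,e^{-h/T}<\infty$ for all $T>0$. The kernels are bounded, continuous, symmetric and positive semidefinite.

The condensate mode $\Phi$ is real and normalized. It is the non-degenerate ground state of

$$
h_\Phi=h+\int v(x,x')\Phi(x')^2dx' .
$$

We shift $h$ so that $h_\Phi\Phi=0$, and call the other eigenvalues $E_k>0$. We write $K_v$ for the operator with kernel $\Phi(x)v(x,x')\Phi(x')$, define $K_w$ likewise, and assume $\langle\Phi,K_w\Phi\rangle>0$.

Let $\mathcal N$ count the atoms outside $\Phi\otimes|+\rangle$, and let $\mathcal N_-=N/2-J_x$ count those in $|-\rangle$. Fix $0<\epsilon<1/6$. The state $\Psi$ after the pulse has $\mathcal N_-=0$ and is arbitrary apart from the condition

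$$
\langle\mathcal N^k\rangle\le C_k(fN)^k\quad\text{for all }k,\qquad N^{-1}\le f\le N^{-\epsilon}. \tag{4}
$$

For a mixed state, $\Psi$ denotes a purification. We verify Eq. (4) for thermal states in Sec. V B. We consider times $0\le t\le N^{1/2-\epsilon}$, and all constants are independent of $N$ and $t$.

In a *uniform gas* we normalize the volume measure to one, so that $\Phi=1$. We take $v=v_0\sum_{p\in\mathcal B}e^{ip(x-x')}$, and likewise $w$, with

$$
v_0=\tfrac12\rho(g+g_{ab})>0,\qquad w_0=\tfrac12\rho(g-g_{ab})>0 .
$$

There are two versions.

- In the *lattice gas*, $\mathcal B$ is the whole Brillouin zone. This is the on-site model of Ref. [4] with $g_{ab}$ added.
- In the *continuum gas*, $k\in\mathbb Z^d$ is unrestricted, $E_k=|k|^2$, and $\mathcal B$ is a ball of arbitrary fixed radius.

For $k\in\mathcal B\setminus\{0\}$ the Bogoliubov frequencies are

$$
\omega_k^+=\sqrt{E_k(E_k+2v_0)},\qquad \omega_k^-=\sqrt{E_k(E_k+2w_0)} .
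$$

Modes of one branch with the same $E_k$ form a *shell*. We call the couplings *generic* if the shell frequencies and the number 1 are linearly independent over the rationals.

Almost all couplings are generic. Indeed, the square roots have distinct branch points, so each non-trivial integer combination is a non-zero analytic function of $(v_0,w_0)$ and vanishes only on a null set. The value $g_{ab}=0$ is not generic.

## III. EXPANSION IN POWERS OF $\eta=1/\sqrt N$

### A. Basic operators

We choose the twisting strength as

$$
\chi=\frac{2\kappa}N,\qquad \kappa=\min_{s\perp\Phi}\big\langle\Phi+s,(K_w+\tfrac12h_\Phi)(\Phi+s)\big\rangle>0, \tag{5}
$$

and from now on $s$ is the real minimizer. Setting $s=0$ would give the single-mode value. The minimization accounts for the response of the wavefunctions to the imbalance [3,15]. In a uniform gas, $s=0$ and $\kappa=w_0$. Define

$$
H'=H-\chi J_z^2,\qquad \mathcal P=2\eta J_z,\qquad \mathcal Y=2\eta J_y,\qquad \tau=N\chi t=2\kappa t .
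$$

We drop additive constants from Hamiltonians. Then $H'$ is Eq. (3) with $w$ replaced by $w-\kappa$.

Following Ref. [11], we identify the $N$-atom space with the part $\mathcal N\le N$ of a Fock space with two fields. The field $\Lambda_+$ is orthogonal to $\Phi$, and $\Lambda_-$ is unrestricted. The condensate operator $a_0$ is eliminated by the exact rules

$$
a_0^\dagger a_0\to N-\mathcal N,\qquad \Lambda^\dagger a_0\to\Lambda^\dagger\sqrt{N-\mathcal N}. \tag{6}
$$

For $\mathcal N>N$ we set $\mathcal P=\mathcal Y=0$ and $H'=H_\Phi$, the second quantization of $h_\Phi$.

A *monomial* is a normally ordered product of field operators ("legs"), contracted with a kernel which is a bounded operator. A *polynomial of degree $d$* is a finite sum of monomials with $d,d-2,\dots$ legs. It is *even* or *odd* according to the number of $\Lambda_-$ legs.

We use two standard facts [16]. The commutator of polynomials of degrees $d$ and $d'$ has degree $d+d'-2$. A monomial $A$ with $d_\pm$ legs of each type obeys

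$$
\|A\psi\|\le C\,\big\|(\mathcal N+1)^{d_+/2}(\mathcal N_-+1)^{d_-/2}\psi\big\| . \tag{7}
$$

An operator $A$ has a *series of degree $d$* if there are polynomials $A_j$ of degree $d+j$ such that, for every $n$,

$$
\Big\|\Big(A-\sum_{j=0}^n\eta^jA_j\Big)\psi\Big\|\le C_n\eta^{n+1}\big\|(\mathcal N+1)^{(d+n+1)/2}\psi\big\| . \tag{8}
$$

Taylor's formula for the square root in Eq. (6) gives

$$
H'=H_B+\eta H_1+\eta^2H_2+\dots,\qquad \mathcal P=P+\dots,\qquad \mathcal Y=Y+\dots
$$

Here $P=\Lambda_0+\Lambda_0^\dagger$ and $Y=i(\Lambda_0-\Lambda_0^\dagger)$, with $\Lambda_0=\Lambda_-(\Phi)$, so that $[Y,P]=2i$. The series of $\mathcal P$ and $\mathcal Y$ are odd and of degree 1. The series of $H'$ is even and of degree 2, except that $H_B$ contains the unbounded kernel $h_\Phi$. There is no term of order $\sqrt N$ because $h_\Phi\Phi=0$.

### B. Order $\eta^0$: the Bogoliubov Hamiltonian

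With $y_\pm=\Lambda_\pm+\Lambda_\pm^\dagger$ and $\pi_\pm=i(\Lambda_\pm-\Lambda_\pm^\dagger)$, and with normal ordering understood,

$$
H_B=\tfrac14\sum_\pm\langle\pi_\pm,h_\Phi\pi_\pm\rangle+\tfrac14\langle y_+,(h_\Phi+2K_v)y_+\rangle+\tfrac14\langle y_-,(h_\Phi+2K_w)y_-\rangle-\tfrac12\kappa P^2 .
$$

Write $y_-=P(\Phi+s)+y'$ and $Y'=Y+\pi_-(s)$. This change of variables is canonical. By Eq. (5), the last two terms of $H_B$ become $\frac14\langle y',Ly'\rangle$, where $L$ is $h_\Phi+2K_w$ projected orthogonally to $\Phi$. The pair $(P,Y')$ is therefore a mode of frequency zero.

Each remaining branch has the form $\frac14\langle\pi,e\pi\rangle+\frac14\langle y,(e+2K)y\rangle$, where $e>0$ has discrete spectrum and $K\ge0$ is Hilbert-Schmidt. Such a Hamiltonian is brought to $\sum_k\omega_kc_k^\dagger c_k$, with $\omega_k>0$, by a unitary transformation $\Lambda=\mathsf Uc+\mathsf Vc^\dagger$ with $\mathsf U$ bounded and $\mathsf V$ Hilbert-Schmidt [11,17].

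This transformation preserves our class of polynomials. Every reversed leg and every contraction carries a factor $\mathsf V$, which acts as a normalizable two-particle vector, so the kernels remain bounded.

Let $Q$ be the total number of quasiparticles and $M$ the number in the $-$ branch, both including the zero mode. By Eq. (7), the moments of $Q+1$ and $M+1$ are comparable to those of $\mathcal N+1$ and $\mathcal N_-+1$. We henceforth write polynomials in the $c$ operators, and use Eqs. (7) and (8) with $Q$ and $M$.

Under $H_B$, the operators $Y'$ and $P$ are constant, while $\dot\pi_-=Ly'$ and $\dot y'=-h_\Phi\pi_-$ orthogonally to $\Phi$. Hence $Y$ evolves into

$$
Y_B(t)=Y+\pi_-(s-s_t)-y_-(z_t)+\langle s,z_t\rangle P, \tag{9}
$$

where $\dot s_t=-h_\Phi z_t$ and $\dot z_t=Ls_t$, with $s_0=s$ and $z_0=0$. We put

$$
B(t)=\|s-s_t\|^2+\|z_t\|^2 .
$$

This is the counterpart of the oscillating noise terms of Ref. [3], and it vanishes in a uniform gas. Since $\pi_-(s)$ has square-summable coefficients in the normal modes, $B$ is bounded and almost periodic. As $B(0)=0$, the times at which $B$ lies below any given positive number have bounded gaps.

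### C. Higher orders: two estimates

Put $q=fN$. For $1\le\mu\le C\sqrt q$, we say that a vector $\psi$ has *size $\mu$* if

$$
\|(Q+1)^k\psi\|\le C_kq^k,\qquad\|(M+1)^k\psi\|\le C_k\mu^{2k}\qquad\text{for all }k\ge0 .
$$

The initial state $\Psi$ has size 1. By Eq. (7), the terms of a series of degree $d$ obey

$$
\eta^jA_j\psi=O(f^{j/2}q^{d/2}),\qquad\text{and}\qquad \eta^jA_j\psi=O(f^{j/2}q^{(d-1)/2}\mu)\ \text{ if $A_j$ is odd}. \tag{10}
$$

After division by these bounds, the image again has size $\mu$.

Since $f\le N^{-\epsilon}$, we can truncate all series at a fixed order $n$ with errors $O(N^{-10})$. We call such errors *negligible*.

Let $\Pi$ project on $Q\le N^{\epsilon/2}q$, and write $\bar A=\Pi A\Pi$. On a vector of size $\mu$, the weight of $Q>\frac12N^{\epsilon/2}q$ decays faster than any power of $N$. Inserting or removing $\Pi$ therefore has a negligible effect.

**Propagation.** *Let $R=\sum_{j=r}^n\eta^jR_j$ be even and Hermitian, with $r\ge1$ and $R_j$ of degree $j+2$. Then $e^{-it\bar R}$ and $e^{-it(H_B+\bar R)}$ preserve size $\mu$ for $|t|\le\bar f^{-r/2}$, where $\bar f=N^{\epsilon/2}f$.*

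To prove this, note that $H_B$ and $\Pi$ commute with $Q$ and $M$. Each monomial of $\bar R$ changes $Q$ and $M$ by bounded amounts, and it is bounded by $C\bar f^{r/2}(Q+1)$. If it changes $M$, then it has at least two legs in the $-$ branch, because it is even. In that case it is also bounded by $C\bar f^{r/2}(M+1)$. For $X=Q+1$ and $X=M+1$ we thus have

$$
\Big|\frac d{dt}\langle X^k\rangle\Big|\le C_k\bar f^{r/2}\langle X^k\rangle ,
$$

and Grönwall's inequality gives the claim.

**Conjugation.** *Let $G=\eta^jG_j$ be even and Hermitian, with $j\ge1$ and $G_j$ of degree $j+2$, and let $U=e^{i\bar G}$. If $A$ has a series, then on vectors of size $\mu$ the operator $UAU^\dagger$ equals the truncated series of $\sum_k i^k\,{\rm ad}_G^kA/k!$, with negligible error. This includes $A=H'$, provided $[G_j,H_B]$ is a polynomial of degree $j+2$.*

By the propagation estimate, $e^{i\theta\bar G}$ preserves size for $|\theta|\le1$. We may therefore truncate $A$, cut it off with $\Pi$, and apply Taylor's formula in $\theta$ to order $n$. The remainder contains ${\rm ad}_{\bar G}^{\,n+1}\bar A$ acting on a vector of size $\mu$. After the cutoffs are removed, it is negligible by Eq. (10). For the term $H_B$ we start from $[\bar G,H_B]=\Pi[G,H_B]\Pi$.

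## IV. SOLVING THE EQUATIONS OF MOTION

In each case below we construct a unitary $U$ and a Hamiltonian $H_{\rm eff}$. For $\psi$ of size 1, the vector $\psi_t=e^{-iH_{\rm eff}t}\psi$ will have three properties:

- it has size $\mu$;
- $(UH'U^\dagger-H_{\rm eff})\psi_t$ is negligible;
- for an operator $\delta$ specified below,

$$
Y\psi_t=e^{-iH_{\rm eff}t}W_t\psi+o(\mu),\qquad W_t=Y_B(t)+\tau P\delta . \tag{11}
$$

### A. Times up to $f^{-1/2}$ and $f^{-1}$

We call the gas *non-resonant* if

$$
i[H_B,G_1]=H_1 \tag{12}
$$

has a solution $G_1$ which is a polynomial of degree 3. It can then be chosen even and Hermitian. In that case we set $r=2$ and $U=e^{i\eta\bar G_1}$, which removes the term of order $\eta$ from $H'$. Otherwise we set $r=1$ and $U=1$.

In both cases the transformed series is $H_B+R$, with $R$ beginning at order $r$. We take $H_{\rm eff}=H_B+\bar R$ and

$$
t\le N^{-\epsilon}f^{-r/2}. \tag{13}
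$$

Section III C gives the first two properties, with $\mu=1$. For the third we use

$$
Y\psi_t-e^{-iH_{\rm eff}t}Y_B(t)\psi=\int_0^te^{-iH_{\rm eff}(t-t')}\,i[\bar R,Y_B(t-t')]\,\psi_{t'}\,dt' .
$$

The commutator $[R,Y_B]$ is an odd series of degree 1 which begins at order $r$, and its kernels are bounded uniformly in time. By Eq. (10), the integral is $O(tf^{r/2})=o(1)$. This proves Eq. (11) with $\delta=0$.

### B. Absence of resonances

On a finite lattice, with or without a trap, Eq. (12) is solved by dividing each monomial by its frequency. This is possible if no $\omega^+$ equals the sum of two $\omega^+$, or the sum or difference of two $\omega^-$ (zero included).

The continuum gas has infinitely many modes, but it too is non-resonant for generic couplings. The interaction in $H'$ contains only the momentum transfers $p\in\mathcal B\setminus\{0\}$. Hence every monomial of $H_1$ has at least one leg in this finite set. Group the monomials according to these legs. This gives finitely many polynomials $A$.

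All other legs have integer frequencies. Thus $A(t)=e^{iH_Bt}Ae^{-iH_Bt}$ satisfies $A(2\pi)=e^{2\pi i\nu}A$, where $\nu$ is a signed sum of one, two or three shell frequencies. If $\nu\notin\mathbb Z$, the polynomial

$$
G=(e^{2\pi i\nu}-1)^{-1}\int_0^{2\pi}A(t)\,dt
$$

has a bounded kernel and solves $i[H_B,G]=A$.

If $\nu\in\mathbb Z$, genericity forces $\nu$ to come from exactly two legs in the same shell. The third leg then lies in the $+$ branch, and its momentum $\pm k\neq0$ is fixed by momentum conservation. So $A$ consists of at most two monomials, with frequencies $\pm|k|^2\neq0$, and we can again divide.

### C. The lattice gas to all orders

For the lattice gas with generic couplings we can remove the restriction (13). Here $s=0$ and $Y_B(t)=Y$.

*Normal form.* We first simplify $\mathcal P$. In symmetric ordering, $i[G,P]=-2\,\partial_YG$. If $\mathcal P=P+\eta^jA_j+\dots$, the term $A_j$ is therefore removed by the even generator $G_j=\frac12\int_0^YA_j\,dY$. After $n$ such steps, $\mathcal P=P$ through order $n$. Since $[H',\mathcal P]=0$, the transformed $H'$ does not contain $Y$ through this order.

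Next we remove, order by order, every monomial of $H'$ with non-zero frequency, as in Eq. (12). These generators do not contain $Y$ and so leave $P$ unchanged. Let $U$ be the product of all these transformations. The resulting Hamiltonian is

$$
H_{\rm eff}=H_B+Z,\qquad Z=\sum_{j=1}^n\eta^jZ_j(P,c,c^\dagger),
$$

where $c$ now refers to the modes of non-zero frequency.

By genericity, $Z$ conserves the number of quasiparticles in each shell. Since $Z$ is even, it then contains only even powers of $P$. Every monomial has an even number of legs, so $Z_j=0$ for odd $j$. The only part of $Z_2$ which contains both $P$ and $c$ is $P^2D$, where $D$ is a quadratic form acting within the shells.

*Calculation of $D$.* Keep the terms of highest degree in each order and replace the operators by classical amplitudes. The series of $H'$ becomes the Taylor series of the Gross-Pitaevskii energy minus $\kappa m^2/2$, and our transformations become canonical changes of variables.

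In the new variables, $c=0$ is a stationary state at imbalance $m$. Its small oscillations are governed by $H_B+m^2D+o(m^2)$. By the implicit function theorem, the nearby stationary state at given $m$ is unique up to phases. It is therefore the uniform mixture with populations $(1\pm m)/2$.

The frequencies of this mixture are $\sqrt{E_k(E_k+2\lambda_\pm)}$ [18], where $\lambda_\pm$ are the eigenvalues of

$$
\frac\rho2\begin{pmatrix}g(1+m)&g_{ab}\sqrt{1-m^2}\\ g_{ab}\sqrt{1-m^2}&g(1-m)\end{pmatrix}.
$$

They solve $(\lambda-v_0)(\lambda-w_0)=v_0w_0m^2$, so that

$$
\lambda_+=v_0+\frac{v_0w_0}{v_0-w_0}\,m^2+O(m^4).
$$

Frequencies are invariant under canonical transformations, and all modes of a shell shift equally. Thus $D$ is a combination of shell numbers, and its part in the $+$ branch is

$$
D_+=\frac{v_0w_0}{v_0-w_0}\sum_{k\ne0}\frac{E_k}{\omega_k^+}\,n_k^+ ,
$$

where $n_k^+$ are the quasiparticle numbers. We define

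$$
\delta=\frac{2D_+}{Nw_0}=\frac{g+g_{ab}}{g_{ab}}\,\frac1N\sum_{k\ne0}\frac{E_k}{\omega_k^+}\,n_k^+ . \tag{14}
$$

*Time evolution.* For fixed $P$ and fixed shell numbers, $H_{\rm eff}$ is a finite Hermitian matrix, and $Y=2i\,\partial_P$. Differentiating the exponential gives

$$
Y\psi_t=e^{-iH_{\rm eff}t}Y\psi+2\int_0^te^{-iH_{\rm eff}(t-t')}(\partial_PZ)\,\psi_{t'}\,dt' . \tag{15}
$$

The joint distribution of $P$ and the shell numbers is conserved. In all moments, $P$ and the shell numbers of the $-$ branch therefore remain $O(1)$, and those of the $+$ branch remain $O(q)$.

A monomial of $Z_j$ which contains $P$ has at most $j$ other legs. Every derivative $\partial_P^l\,\eta^jZ_j$ with $l\ge1$ is thus $O(f^{j/2})$, where $j\ge2$. Repeated differentiation gives $\|Y^k\psi_t\|\le C_k(1+ft)^k$. Hence $\psi_t$ has size $\mu=1+ft$, which is $O(\sqrt q)$ because $t\le\sqrt N$. The second property then follows from the conjugation estimate.

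The same counting gives $2\,\partial_PZ=4\eta^2PD_++O(N^{-1}+f^2)$ in Eq. (15). The first term is conserved and integrates to $\tau P\delta$. The rest contributes $O(t/N+tf^2)=o(\mu)$. This proves Eq. (11).

### D. Return to the physical operators

In all the cases above, Duhamel's formula gives, for every $\psi$ of size 1,

$$
e^{-iH't}\psi=U^\dagger e^{-iH_{\rm eff}t}U\psi+O(N^{-9}). \tag{16}
$$

No bound on the kinetic energy is needed, since $H_B$ cancels in $UH'U^\dagger-H_{\rm eff}$.

By Eq. (10), $U\mathcal YU^\dagger-Y$ is $O(\sqrt f\,\mu)$ on vectors of size $\mu$, and $(U^\dagger W_tU-W_t)\Psi=O(\sqrt f\,\mu)$. Also, $W_t\Psi/\mu$ has size 1. Writing $\simeq$ for equality up to $o(\mu)$, we obtain

$$
\mathcal Ye^{-iH't}\Psi\simeq U^\dagger Ye^{-iH_{\rm eff}t}U\Psi\simeq U^\dagger e^{-iH_{\rm eff}t}W_tU\Psi\simeq U^\dagger e^{-iH_{\rm eff}t}UW_t\Psi\simeq e^{-iH't}W_t\Psi .
$$

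Let a prime denote Heisenberg evolution under $H'$. Since $\mathcal N_-\le N$ on the physical space, Eq. (16) also bounds $\mathcal N_-$, and we have

$$
\mathcal Y'(t)\Psi=W_t\Psi+o(\mu),\qquad \mathcal N_-'(t)\Psi=O(\mu^2). \tag{17}
$$

## V. APPLICATION TO SQUEEZING

### A. The squeezing parameter

We now restore $\chi J_z^2$. It commutes with $H'$, so $J_\pm(t)=e^{-i\chi t}e^{\pm i\varphi}J'_\pm(t)$, where $\varphi=2\chi tJ_z=\eta\tau\mathcal P$. This gives the exact relations

$$
\begin{aligned}
\mathcal Y(t)&=e^{-i\chi t}\big\{\sin\varphi\,[\sqrt N-2\eta\mathcal N_-'(t)]+\cos\varphi\;\mathcal Y'(t)\big\},\\
2J_x(t)/N&=e^{-i\chi t}\big\{\cos\varphi\,[1-2\eta^2\mathcal N'_-(t)]-\eta\sin\varphi\;\mathcal Y'(t)\big\}.
\end{aligned}\tag{18}
$$

In $\Psi$, the distribution of $J_z$ is binomial. Hence $\|\mathcal P\Psi\|=1$, all moments of $\mathcal P$ are bounded, and the weight of $|\mathcal P|>\ln N$ is negligible. With Eq. (17), the second relation gives $\langle J_x\rangle=[1+o(1)]N/2$.

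We apply the first relation to $\Psi$ and make four estimates.

- The operator $\mathcal Y'(t)$ changes $J_z$ by one, and $\eta\tau\ln N\to0$. Replacing $\cos\varphi$ by 1 therefore costs $o(\mu)$.
- The term containing $\mathcal N'_-$ is $O(\eta\mu^2)=o(\mu)$.
- Dropping $e^{-i\chi t}$ costs $O((1+\tau^2)/N)=o(1)$.
- Expanding the sine gives $\sqrt N\sin\varphi\,\Psi=(\tau\mathcal P-\tau^3\mathcal P^3/6N)\Psi+o(\tau^3/N)$.

By Eq. (10), $\mathcal P^k\Psi=P^k\Psi+O(\sqrt f)$. Since $\Psi$ is the vacuum of $\Lambda_-$, we also have $(P^3-3P)\Psi=\Lambda_0^{\dagger3}\Psi$. Keeping the exact $\mathcal P$ in the large term, we find

$$
\mathcal Y(t)\Psi=\tau'\,\mathcal P\Psi+\zeta+o(\mu+\tau^3/N).
$$

Here $\tau'=\tau(1+\langle\delta\rangle)-\tau^3/2N+\langle s,z_t\rangle$ is real, and

$$
\zeta=\Big[-i\Lambda_0^\dagger+\big(\pi_-(s-s_t)-y_-(z_t)\big)-\frac{\tau^3}{6N}\Lambda_0^{\dagger3}+\tau(\delta-\langle\delta\rangle)\Lambda_0^\dagger\Big]\Psi .
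$$

The four terms of $\zeta$ and the vector $P\Psi=\Lambda_0^\dagger\Psi$ are mutually orthogonal for the scalar product ${\rm Re}\langle\cdot,\cdot\rangle$. Thus

$$
\|\zeta\|^2=1+B(t)+\frac{\tau^6}{6N^2}+\tau^2\,{\rm Var}\,\delta .
$$

The covariance matrix of $\mathcal P$ and $\mathcal Y(t)$ is the Gram matrix of $\mathcal P\Psi$ and $\mathcal Y(t)\Psi$ for this scalar product. The term $\tau'\mathcal P\Psi$ drops out of its determinant exactly. The determinant is therefore $\|\zeta\|^2+o(\mu^2+\tau^6/N^2)$.

If $\tau$ stays bounded, so does the larger eigenvalue, and $\xi^2$ stays away from zero. If $\tau\to\infty$, the larger eigenvalue is $[1+o(1)]\tau^2$. Dividing the determinant by it gives the following two results.

**Any trap.** *Under the assumptions of Sec. II, for $t\to\infty$ within the window (13),*

$$
\xi^2(t)=[1+o(1)]\Big[\frac{1+B(t)}{\tau^2}+\frac{\tau^4}{6N^2}\Big]. \tag{19}
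$$

*The minimum over this window obeys*

$$
\xi^2_{\min}\le C\,(N^{-2/3}+N^{2\epsilon}f^{\,r}), \tag{20}
$$

*with $r=1$ in general and $r=2$ for a non-resonant gas. If $N^{2\epsilon}f^{\,r}=o(N^{-2/3})$, then $\xi^2_{\min}=[1+o(1)]\,\xi^2_{\rm KU}$.*

Indeed, $\tau^{-2}+\tau^4/6N^2$ has the minimum $\xi^2_{\rm KU}$ at $\tau_*=(3N^2)^{1/6}$. Equation (20) follows by stopping at $\tau_*$ or at the end of the window, whichever comes first. It is trivial if the window stays bounded. For the last statement, $B\ge0$ gives the lower bound. The upper bound follows because $B$ falls below any given positive number within a bounded distance of $\tau_*$.

**Lattice gas.** *For generic couplings and $t\to\infty$ with $t\le N^{1/2-\epsilon}$,*

$$
\xi^2(t)=[1+o(1)]\Big[\frac1{\tau^2}+\frac{\tau^4}{6N^2}\Big]+{\rm Var}\,\delta+o(f^2),
$$

*where $\delta$ is given by Eq. (14) and its variance is taken in the initial state. The minimum over $0\le t\le N^{1/2-\epsilon}$ is*

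$$
\xi^2_{\min}=[1+o(1)]\,\xi^2_{\rm KU}+{\rm Var}\,\delta+o(f^2). \tag{21}
$$

### B. Thermal initial states

Before the pulse, let the gas be in the canonical Gibbs state with interaction $(v+w)/N$ and one-atom Hamiltonian $h-\int w(x,x')\Phi(x')^2dx'$. This choice of trap makes $\Phi$ the condensate mode both before and after the pulse. In a uniform gas the added potential is a constant.

Up to a constant, the Hamiltonian before the pulse is $H_{\rm in}=H_\Phi+V$, where

$$
V=\frac1{2N}\iint(v+w)\,d\nu\,d\nu-\frac1{2N}\sum_i(v+w)(x_i,x_i),\qquad d\nu=\Big[\sum_i\delta(x-x_i)-N\Phi(x)^2\Big]dx .
$$

Positivity of the kernels gives $V\ge-C$. By Eq. (6), $V$ changes $\mathcal N$ by at most two, and $\|V(\mathcal N+1)^{-1}\|\le C$ on the physical space. We now show that Eq. (4) holds with

$$
fN=q_T\equiv1+\sum_k\frac1{e^{E_k/2T}-1}, \tag{22}
$$

provided $q_T\le N^{1-\epsilon}$.

First let $T\ge1$ and $\Delta=\min_kE_k$. For a small constant $c>0$, put

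$$
F(\theta)=e^{\theta c\mathcal N/2T}e^{-\theta H_{\rm in}/2T},\qquad0\le\theta\le1 .
$$

Then $dF/d\theta=-\mathcal L(\theta)F/2T$, where

$$
\mathcal L(\theta)=e^{\theta c\mathcal N/2T}H_{\rm in}e^{-\theta c\mathcal N/2T}-c\mathcal N .
$$

The conjugation changes the quadratic form of $V$ by at most $Cc(\mathcal N+1)$. For small $c$ we therefore have

$$
{\rm Re}\,\mathcal L(\theta)\ge H_\Phi-\tfrac12\Delta\mathcal N-C .
$$

Let $e_1\le e_2\le\dots$ be the eigenvalues of the right-hand side. Apply Grönwall's inequality to the $l$-fold antisymmetric tensor power of $F$. It bounds the product of the $l$ largest singular values of $F(1)$ by $\exp(-\sum_{i\le l}e_i/2T)$. Since this holds for every $l$, the sum of the squared singular values is at most $\sum_ie^{-e_i/T}$ (Weyl's majorization lemma [19]). That is,

$$
{\rm Tr}\,\big(e^{c\mathcal N/T}e^{-H_{\rm in}/T}\big)\le C\prod_k\big(1-e^{-(E_k-\Delta/2)/T}\big)^{-1}.
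$$

On the other hand, $V\le C(\mathcal N+1)$ gives

$$
{\rm Tr}\,e^{-H_{\rm in}/T}\ge C^{-1}\prod_k\big(1-e^{-(E_k+C)/T}\big)^{-1}.
$$

Here the constraint $\mathcal N\le N$ costs at most a factor of two, by Markov's inequality.

The logarithm of the ratio of the two products is at most $Cq_T/T$, so $\langle e^{c\mathcal N/T}\rangle\le Ce^{Cq_T/T}$. Since $T\le Cq_T$, Eq. (4) follows. For $T<1$ the Gibbs state is bounded, as an operator, by a constant times the one at $T=1$, and the same conclusion holds.

In the three-dimensional continuum gas, $q_T=O(1+T^{3/2})$. For generic couplings Eq. (1) is then reached for all $T\le N^b$ with $b<4/9$. This exceeds the threshold $N^{1/3}$ set by the first-order limit of Refs. [4,5]. In a three-dimensional harmonic trap, $q_T=O(1+T^3)$, and Eq. (1) is reached for $b<1/9$ without any condition on resonances.

### C. The limit of squeezing at finite temperature

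For the lattice gas we may take $f=(1+T)/N$, and it remains to evaluate ${\rm Var}\,\delta$ in Eq. (21). If $T\le\sqrt N$, this variance and $T^2/N^2$ are both $o(N^{-2/3})$. We can therefore assume $T\to\infty$.

Extend $H_{\rm in}$ by $H_\Phi$ for $\mathcal N>N$, which changes its Gibbs state $\Gamma$ by an exponentially small amount. In standing-wave modes, its quadratic part is

$$
H_{{\rm in},B}=\tfrac14\sum_{k\ne0}\big[E_k\pi_k^2+(E_k+2\rho g)y_k^2\big].
$$

Let $\Gamma_B$ be the Gibbs state of $H_{{\rm in},B}$. In both states $\langle\mathcal N^l\rangle=O(T^l)$. By Eq. (8), the sum of their two relative entropies is

$$
T^{-1}\,{\rm Tr}\big[(H_{\rm in}-H_{{\rm in},B})(\Gamma_B-\Gamma)\big]=O\big(\sqrt{T/N}\big).
$$

Pinsker's inequality gives $\|\Gamma-\Gamma_B\|_1\to0$. Together with the moment bounds, this lets us calculate ${\rm Var}\,\delta$ in $\Gamma_B$ with an error $o(f^2)$.

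As $T\to\infty$, the moments of these oscillators are given by equipartition. With independent standard normal variables $X_k$ and $X_k'$,

$$
\frac{E_k}{\omega_k^+}\Big(n_k^++\frac12\Big)=\frac{E_k\pi_k^2}{4(E_k+2v_0)}+\frac{y_k^2}4\ \longrightarrow\ \frac T2\Big[\frac{X_k^2}{E_k+2v_0}+\frac{X_k'^2}{E_k+2\rho g}\Big].
$$

The variance of this expression is $\frac12T^2[(E_k+2v_0)^{-2}+(E_k+2\rho g)^{-2}]$. Inserting it into Eqs. (14) and (21), with $2v_0=\rho g+\rho g_{ab}$, gives our last result.

**Thermal limit.** *For the lattice gas with generic couplings and $1+T\le N^{1-\epsilon}$, the minimum of $\xi^2$ over $0\le t\le N^{1/2-\epsilon}$ is given by Eq. (2).*

For $T\to\infty$ the same Gaussian limit shows that $\langle\mathcal N\rangle/N$ is of order $T/N$. The exponent $r=2$ in Eq. (20) therefore cannot be increased.

## VI. CONCLUSION

The multimode condensate reaches the Kitagawa-Ueda optimum, which improves the guarantee $N^{-1/2}$ of Ref. [3] to the sharp value (1). The first-order limit of Refs. [4,5] relies on the degeneracy of the density and spin branches at $g_{ab}=0$. A generic interaction between the components removes it. On a lattice this leaves the second-order limit (2), and raises the temperature at which Eq. (1) fails from $N^{1/3}$ to $N^{2/3}$.

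The proofs have several restrictions. They concern a fixed trap or box, and the constants depend on its modes and on the distance from resonances, so they do not settle the thermodynamic limit. Contact interactions are covered only on a lattice or with a cutoff on the momentum transfer. We have also excluded particle losses and the breathing of finite amplitude which occurs in Ref. [3] when the trap is not adjusted at the pulse.

In three dimensions the sum in Eq. (2) converges as the lattice spacing tends to zero. This suggests that Eq. (1) holds in the continuum gas for all $T\ll N^{2/3}$, the scale of the critical temperature. We have proved it there only for $T\le N^b$ with $b<4/9$.

## References

[1] A. Sørensen, L.-M. Duan, J. I. Cirac, and P. Zoller, Nature **409**, 63 (2001).

[2] M. Kitagawa and M. Ueda, Phys. Rev. A **47**, 5138 (1993).

[3] A. S. Sørensen, "Bogoliubov theory of entanglement in a Bose-Einstein condensate," Phys. Rev. A **65**, 043610 (2002).

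[4] A. Sinatra, E. Witkowska, J.-C. Dornstetter, Y. Li, and Y. Castin, Phys. Rev. Lett. **107**, 060404 (2011); A. Sinatra, E. Witkowska, and Y. Castin, Eur. Phys. J. Special Topics **203**, 87 (2012).

[5] A. Sinatra, Y. Castin, and E. Witkowska, "Limit of spin squeezing in trapped Bose-Einstein condensates," arXiv:1303.0299.

[6] D. J. Wineland, J. J. Bollinger, W. M. Itano, and D. J. Heinzen, Phys. Rev. A **50**, 67 (1994).

[7] K. Pawłowski, M. Fadel, P. Treutlein, Y. Castin, and A. Sinatra, arXiv:1703.07291.

[8] T. Roscilde, T. Comparin, and F. Mezzacapo, Phys. Rev. Lett. **131**, 160403 (2023).

[9] M. Block *et al.*, Nature Physics **20**, 1575 (2024).

[10] C. W. Gardiner, Phys. Rev. A **56**, 1414 (1997); Y. Castin and R. Dum, Phys. Rev. A **57**, 3008 (1998).

[11] M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, Commun. Pure Appl. Math. **68**, 413 (2015).

[12] L. Boßmann, S. Petrat, P. Pickl, and A. Soffer, "Beyond Bogoliubov dynamics," arXiv:1912.11004.

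[13] N. Benedikter, C. Boccato, and U. Morellini, arXiv:2611.23493.

[14] L. Charles and S. Vũ Ngọc, Duke Math. J. **143**, 463 (2008).

[15] A. Sinatra and Y. Castin, Eur. Phys. J. D **8**, 319 (2000); Y. Li, P. Treutlein, J. Reichel, and A. Sinatra, Eur. Phys. J. B **68**, 365 (2009).

[16] Z. Ammari and F. Nier, Ann. Henri Poincaré **9**, 1503 (2008).

[17] P. T. Nam, M. Napiórkowski, and J. P. Solovej, J. Funct. Anal. **270**, 4340 (2016).

[18] E. Timmermans, Phys. Rev. Lett. **81**, 5718 (1998).

[19] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, Providence, 2005), Chap. 1.
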